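# Which Lévy trees can be pruned out of a Lévy tree?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and Voisin showed that cutting a Lévy tree at Poisson marks on its skeleton and at randomly chosen infinite nodes leaves a Lévy tree. They asked about more general prunings, noting that theirs never changes the Gaussian coefficient. We prove the optimal form of their theorem: a ψ-forest can be pruned, keeping the induced mass measure, into a ψ₀-forest if and only if (ψ₀(λ) − ψ(λ))/λ is completely monotone. This class is strictly larger than theirs.

If only the metric has to be preserved, the Gaussian coefficient can be raised to any value but can never be lowered. In particular, every compact Lévy tree contains a Brownian tree. We also show that the stable trees of a given height are nested, with no rescaling.

## 1. Introduction

### 1.1 Setting

As in [ADV], a *mechanism* is a function

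$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),$$

with $\alpha,\beta\ge0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$, which has infinite variation: $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. With $\bar\pi(r)=\pi((r,\infty))$ we have

$$\frac{\psi(\lambda)}{\lambda}=\alpha+\beta\lambda+\int_0^\infty(1-e^{-\lambda r})\,\bar\pi(r)\,dr. \tag{1}$$

Objects attached to a second mechanism $\psi_0$ carry the index $0$.

Let $X$ be the Lévy process with $\mathbb E e^{-\lambda X_t}=e^{t\psi(\lambda)}$, and let $T_x$ be its hitting time of $-x$. Let $H$ and $\rho$ be its height and exploration processes. The *ψ-forest of mass $x$* is coded by $(\rho_t,\ t<T_x)$. A jump of $X$ of size $\ell$ corresponds to an infinite node of size $\ell$, above which sits a forest of mass $\ell$.

Under *Grey's condition* $\int^\infty d\lambda/\psi(\lambda)<\infty$, the process $H$ is continuous and the forest is a compact rooted real tree, with law $P_x^\psi$. It consists of the atoms of a Poisson measure with intensity $xN^\psi$, glued at their roots. Write $\Gamma$ for the height of a tree. The function $v(h)=N^\psi(\Gamma>h)$ is the decreasing bijection of $(0,\infty)$ given by

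$$\int_{v(h)}^\infty\frac{d\lambda}{\psi(\lambda)}=h. \tag{2}$$

We put $Q_h^\psi=N^\psi(\,\cdot\mid\Gamma=h)$.

### 1.2 Previous results

The main theorem of Abraham, Delmas and Voisin [ADV] prunes a ψ-forest into a ψ₀-forest whenever

$$\beta_0=\beta,\qquad \pi_0\le\pi\ \text{ as measures},\qquad \alpha_0\ge\alpha+\int\ell\,(\pi-\pi_0)(d\ell). \tag{3}$$

In their Section 1.3 they observe that β is unchanged, and suggest that more general prunings might exist.

Abraham and Delmas [AD12] and Bi and He [BH] built tree-valued Markov processes from this pruning and extended it to supercritical mechanisms. Their pairs of mechanisms still satisfy (3).

Curien and Haas [CH] found a different pruning, specific to stable trees. For $1<\gamma<\gamma_0\le2$, the γ-stable tree of unit mass contains a $\gamma_0$-stable tree of unit mass rescaled by an independent random factor.

Increasing couplings for a fixed model and a varying size appear in [AD26] and [CFT].

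I know of no earlier converse to the theorem of [ADV], and of no extension of [CH] to general Lévy trees.

### 1.3 New results

Let $G\subset[0,\infty)$ be a jointly measurable random set, possibly defined on an extension of the probability space. Put

$$A_t=\operatorname{Leb}(G\cap[0,t]),\qquad C_u=\inf\{t:A_t>u\}.$$

Call $G$ a *mass-preserving pruning from ψ to ψ₀ at mass $x$* if $(\rho_{C_u},\ u<A_{T_x})$ has the law of $(\rho^0_u,\ u<T^0_x)$. This is the property proved in [ADV] for their set of unmarked times. We assume nothing about how $G$ is chosen. In particular it may depend on the whole forest.

**Theorem 1.** *For any two mechanisms, with or without Grey's condition, the following are equivalent.*

* **(a)** *For some $x>0$ there is a mass-preserving pruning from ψ to ψ₀ at mass $x$.*
* **(b)** *The function $D(\lambda)=(\psi_0(\lambda)-\psi(\lambda))/\lambda$ is completely monotone on $(0,\infty)$.*
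* **(c)** *We have $\beta_0=\beta$, $\bar\pi_0\le\bar\pi$, and*
$$\alpha_1:=\alpha_0-\alpha-\int_0^\infty(\bar\pi-\bar\pi_0)(r)\,dr\ge0 .$$

*In this case one pruning works for all $x$: delete part of the forest above each infinite node, as in Section 4, and then cut the skeleton at rate $\alpha_1$. Under Grey's condition the result is a closed subtree containing the root.*

So the order on Lévy measures in (3) is replaced by the order on their tails, and nothing more is possible. For example, if $\beta>0$ one can pass from $\pi=\delta_1$ to $\pi_0=\delta_{1/2}$. In a stable tree of index less than 2 one can cap all node sizes at $1$, which creates an atom in $\pi_0$. Neither example can be obtained by iterating prunings of type (3).

Next we drop the mass measure. For mechanisms satisfying Grey's condition, write $\psi_0\preceq\psi$ if, for some $x>0$, the laws $P_x^{\psi_0}$ and $P_x^{\psi}$ can be coupled so that the first tree embeds isometrically in the second, root to root. All the embeddings we construct exist for every $x$.

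**Theorem 2.** *Let ψ and ψ₀ satisfy Grey's condition, and let $b>0$.*

1. *If $\psi_0\preceq\psi$, then $\beta_0\ge\beta$.*
2. *Suppose that $\beta_0=\beta>0$, or more generally that $\limsup_{h\downarrow0}v_0(h)/v(h)\ge1$. Then $\psi_0\preceq\psi$ if and only if (b) holds.*
3. *If $\psi'(\lambda)\le a+2b\lambda$ for all $\lambda\ge0$, then $a\lambda+b\lambda^2\preceq\psi$.*
4. *There exists $a\ge0$ with $a\lambda+b\lambda^2\preceq\psi$ if and only if either $b>\beta$, or $b=\beta$ and $\int\ell\,\pi(d\ell)<\infty$.*
5. *We have $b\lambda^2\preceq\psi$ if and only if $\alpha=0$ and $\beta+\frac12\int\ell^2\pi(d\ell)\le b$.*

This settles the question about the Gaussian coefficient. No mass-preserving pruning changes it, whereas the Gaussian coefficients of isometric Lévy subforests fill exactly $[\beta,\infty)$, even when $\beta=0$. By part 5, a critical Lévy forest with finite variance and satisfying Grey's condition contains the Brownian forest with the same variance.

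Part 3 comes from a simultaneous coupling of all compact Lévy trees.

**Theorem 3.** *There is a random rooted real tree $\mathbb U$ containing, for each mechanism ψ satisfying Grey's condition and each $h>0$, a rooted subtree $\mathcal T^\psi(h)$ of law $Q_h^\psi$, with the following property. Let $\chi:(0,\infty)\to(0,\infty)$ be $C^1$, strictly increasing and unbounded, and assume:*

* **(H1)** $\chi'\psi\le\psi_0\circ\chi$;
* **(H2)** $\psi'-\psi_0'\circ\chi$ *is nondecreasing;*
* **(H3)** *either $\pi_0=0$, or $|\psi^{(k)}|/|\psi_0^{(k)}\circ\chi|$ is nonincreasing for every $k\ge2$.*

*Then $\mathcal T^{\psi_0}(h_0)\subset\mathcal T^\psi(h)$ whenever $v_0(h_0)\ge\chi(v(h))$. If moreover $\chi(\lambda)\le\lambda$ for all λ, then $\psi_0\preceq\psi$.*

**Corollary 4.**

1. *For every ψ satisfying Grey's condition, the ψ-tree conditioned to have height $h$ contains a critical Brownian tree conditioned to have height $2/\psi'(v(h))$.*
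2. *The γ-stable trees conditioned to have height $h$, for $1<\gamma\le2$ and $h>0$, can be coupled so that they decrease in γ and increase in $h$.*

Part 1 extends the Brownian case of the Curien–Haas phenomenon to all compact Lévy trees. In part 2, unlike in [CH], there is no random rescaling and no loss of height.

Like [ADV], we treat critical and subcritical mechanisms. We do not claim a criterion for $\psi_0\preceq\psi$ that covers every pair of mechanisms.

## 2. Known facts used

**(F1) The exploration process** [DL02, §§1.1–1.2]. We have $\mathbb Ee^{-\lambda T_x}=e^{-x\psi^{-1}(\lambda)}$, and $X$ enters $(-\infty,0)$ immediately. Put $I^s_t=\inf_{[s,t]}X$ and $I_t=I^0_t$. With ε tending to $0$ along a fixed, sufficiently fast sequence, define

$$H^\circ_t=\liminf_{\varepsilon\to0}\frac1\varepsilon\int_0^t\mathbf 1_{\{X_s<I_t^s+\varepsilon\}}\,ds,\qquad \langle\rho_t,f\rangle=\int_{(0,t]}f(H^\circ_s)\,d_sI^s_t. \tag{4}$$

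The same sequence can be used for countably many mechanisms. The process ρ is càdlàg, $\langle\rho_t,1\rangle=X_t-I_t$, and $H_t=H(\rho_t)$, where $H(\mu)=\sup\operatorname{supp}\mu$ and $H(0)=0$.

Define $k_y\mu$ by $k_y\mu([0,r])=\mu([0,r])\wedge(\langle\mu,1\rangle-y)_+$. Let $[\mu,\nu]$ be the sum of μ and the translate of ν by $H(\mu)$. For a finite stopping time $S$, with primes referring to $X'=X_{S+\cdot}-X_S$, almost surely

$$\rho_{S+t}=[k_{-I'_t}\rho_S,\ \rho'_t],\qquad t>0. \tag{5}$$

**(F2) The law at an exponential time.** Write $\psi[y,z]=\int_0^1\psi'(uy+(1-u)z)\,du$. Let τ be an independent exponential time of rate λ, and let $\theta=\psi^{-1}(\lambda)$. Then $-I_\tau$ is exponential with rate θ and independent of $\rho_\tau$. For bounded measurable $f\ge0$,

$$\mathbb Ee^{-\langle\rho_\tau,f\rangle}=\frac\lambda\theta\int_0^\infty\exp\Big(-\int_0^h\psi[\theta,f(r)]\,dr\Big)dh. \tag{6}$$

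Indeed, with σ the excursion length, excursion theory gives

$$\mathbb E\big[g(-I_\tau)e^{-\langle\rho_\tau,f\rangle}\big]=\lambda\int_0^\infty g(y)e^{-\theta y}dy\ \cdot\ N^\psi\Big[\int_0^\sigma e^{-\lambda t-\langle\rho_t,f\rangle}dt\Big].$$

Let η be the dual process of ρ. By time reversal [DL02, Corollary 3.1.6] and the Markov property, the last factor equals $N^\psi[\int_0^\sigma e^{-\theta\langle\rho_t,1\rangle-\langle\eta_t,f\rangle}dt]$. By [DL02, Proposition 3.1.3], this is the integral in (6).

**(F3) Ray–Knight theorem and branching property** [DL02, Proposition 1.3.3 and Theorem 1.4.1], [DL05, §§3–4]. The occupation measure of $(H_s,\ s\le T_x)$ has a density $(Z_t)_{t\ge0}$, which is a continuous-state branching process started at $x$. Thus

$$\mathbb Ee^{-\lambda Z_t}=e^{-xu_t(\lambda)},\qquad \partial_tu_t=-\psi(u_t),\qquad u_0(\lambda)=\lambda.$$

Under Grey's condition, let $n(t,\varepsilon)$ be the number of connected components of the forest strictly above level $t$ that reach above level $t+\varepsilon$. Given $Z_t$, it is Poisson with mean $Z_tv(\varepsilon)$.

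**(F4) Williams' decomposition** [AD09]; see also [AD26]. Under Grey's condition, a tree of law $Q_h^\psi$ is obtained from the segment $[0,h]$, called its *spine*, by grafting $F_i$ at height $s_i$. Here $\sum\delta_{(s_i,F_i)}$ is a Poisson measure with intensity

$$\mathbf 1_{\{0<s<h\}}\,ds\ \mathbf 1_{\{\Gamma(F)<h-s\}}\Big(2\beta N^\psi(dF)+\int\ell\,\pi(d\ell)\,P_\ell^\psi(dF)\Big). \tag{7}$$

**(F5) Pruning the skeleton** [ADV, Theorem 3.3 and Lemma 3.1(i), with $p=0$]. Cutting the skeleton at rate $\alpha_1$ is a mass-preserving pruning from ψ to $\psi(\lambda)+\alpha_1\lambda$, at every mass. Under Grey's condition it leaves a closed rooted subtree; see [BH, §4] for this formulation.

## 3. Necessity in Theorem 1

**Lemma 5.** *Let $Z$ and $Z^0$ be continuous-state branching processes with mechanisms ψ and ψ₀, both started at $x>0$. Suppose that $Z^0_t$ is stochastically smaller than $Z_t$ along a sequence $t\downarrow0$. Then (b) holds.*

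*Proof.* Take $\lambda_1,\dots,\lambda_m>0$ and real numbers $c_1,\dots,c_m$. The function

$$f(z)=-\sum_{i,j}\frac{c_ic_j}{\lambda_i+\lambda_j}\,e^{-(\lambda_i+\lambda_j)(z-x)}$$

is bounded on $[0,\infty)$. It is nondecreasing, because $f'(z)=\big(\sum_ic_ie^{-\lambda_i(z-x)}\big)^2$.

By (F3), $\mathbb Ee^{-\lambda(Z_t-x)}=1+tx\psi(\lambda)+o(t)$, and similarly for $Z^0$. Hence, along the sequence,

$$0\le\mathbb Ef(Z_t)-\mathbb Ef(Z_t^0)=tx\sum_{i,j}c_ic_jD(\lambda_i+\lambda_j)+o(t).$$

So the kernel $D(\lambda+\lambda')$ is positive semidefinite.

Widder's theorem [W, Chapter VI, Theorem 21] states that an analytic function on $(0,\infty)$ with this property has the form $D(\lambda)=\int_{\mathbb R}e^{-\lambda r}\kappa(dr)$ for a positive measure κ. By (1), $D(\lambda)=O(\lambda)$ as $\lambda\to\infty$. Therefore κ does not charge $(-\infty,0)$, and $D$ is completely monotone. ∎

**(a) implies (b).** For measurable $g\ge0$,

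$$\int_0^{A_{T_x}}g(H_{C_u})\,du=\int_{G\cap[0,T_x]}g(H_s)\,ds\le\int_0^{T_x}g(H_s)\,ds.$$

By (F3) we obtain a coupling in which, almost surely, $Z^0_t\le Z_t$ for almost every $t$. By Fubini's theorem, Lemma 5 applies.

This argument only compares the distributions of mass over heights. So it also applies to any coupling of the two forests as unordered measured trees, one inside the other.

**(b) is equivalent to (c).** Assume (b), and write $D(\lambda)=\int_{[0,\infty)}e^{-\lambda r}\kappa(dr)$. The total mass of κ is $D(0+)=\alpha_0-\alpha$. Hence

$$\frac{\psi(\lambda)}\lambda+\alpha_0-\alpha=\frac{\psi_0(\lambda)}\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\kappa(dr).$$

By (1) and uniqueness of the Lévy–Khintchine representation of Bernstein functions, $\beta=\beta_0$ and $\bar\pi(r)\,dr=\bar\pi_0(r)\,dr+\kappa(dr)$ on $(0,\infty)$. The tails are right-continuous, so (c) follows, with $\alpha_1=\kappa(\{0\})$.

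Conversely, (c) and (1) give

$$D(\lambda)=\alpha_1+\int_0^\infty e^{-\lambda r}(\bar\pi-\bar\pi_0)(r)\,dr,$$

which is completely monotone.

## 4. Partial pruning at nodes

Let $K$ be a probability kernel with $K(\ell,[0,\ell])=1$. Put $\Pi(d\ell,dr)=\pi(d\ell)K(\ell,dr)$, and assume that

$$c:=\int(\ell-r)\,\Pi(d\ell,dr)<\infty.$$

Given $X$, mark each jump $\Delta_s=X_s-X_{s-}$ independently with a variable $R_s$ of law $K(\Delta_s,\cdot)$. The marked jumps form a Poisson measure with intensity $ds\,\Pi$, so the marked process has the strong Markov property in its usual filtration. Define

$$e_s=\inf\{t\ge s:X_t=X_{s-}+R_s\},\qquad G=[0,\infty)\setminus\bigcup_{s:\Delta_s>0}[s,e_s).$$

Removing $[s,e_s)$ deletes a subforest of mass $\Delta_s-R_s$ above the node $s$, and keeps a subforest of mass $R_s$. The node pruning of [ADV] is the case $R_s\in\{0,\Delta_s\}$.

Set

$$\psi_*(\lambda)=\psi(\lambda)+\int(e^{-\lambda r}-e^{-\lambda\ell})\,\Pi(d\ell,dr).$$

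Then $\psi_*\ge\psi$, and $\psi_*$ is a mechanism with parameters $(\alpha+c,\beta,\pi_*)$, where $\pi_*$ is the second marginal of Π restricted to $(0,\infty)$.

**Proposition 6.** *The process $\tilde X=X\circ C$ is a Lévy process with exponent $\psi_*$. Its exploration process is $\tilde\rho=\rho\circ C$, and its hitting time of $-x$ is $A_{T_x}$. Under Grey's condition, the time change $C$ induces a root-preserving isometric embedding of the coded forests.*

*Proof.* **Step 1: pruning only at large nodes.** Define $G_n$, $A^n$ and $C^n$ by removing only the intervals $[s,e_s)$ with $\Delta_s>1/n$. Define $\psi_n$ like $\psi_*$, integrating only over $\ell>1/n$. We claim that $X^n=X\circ C^n$ is a Lévy process with exponent $\psi_n$, and that its exploration process is $\rho^n=\rho\circ C^n$. We may assume that $\bar\pi(1/n)>0$.

Since $X$ has no negative jumps, any two removed intervals are nested or disjoint. Hence $G_n=\bigcup_{k\ge1}[E_{k-1},S_k)$, where

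$$E_0=0,\qquad S_k=\inf\{s>E_{k-1}:\Delta_s>1/n\},\qquad E_k=e_{S_k}$$

are finite stopping times.

The process $X^n$ is obtained by concatenating the increments of $X$ on the intervals $[E_{k-1},S_k)$, each followed by a jump of size $R_{S_k}$. By the strong Markov property at the times $E_k$, these pieces are independent and identically distributed. The Lévy process

$$X_t-\sum_{s\le t,\ \Delta_s>1/n}(\Delta_s-R_s),$$

cut at the times when $\Delta_s>1/n$, consists of independent pieces with the same law. Its exponent is $\psi_n$. This proves the first part of the claim.

For the second part we compare the formulas (4) for $X$ and for $X^n$. We have $X\ge X_{E_j}$ on $[S_j,E_j]$. Therefore

$$\inf_{[s,t]}X=\inf_{[A^n_s,A^n_t]}X^n \tag{8}$$

whenever $s<t$, $s\in G_n$ and $t\in G_n\cup\{S_1,S_2,\dots\}$.

Fix $t\in(E_{k-1},S_k]$. For $j<k$ and $s\in[S_j,E_j)$,

$$X_s-I^s_t\ge X_{E_j}-I^{E_j}_t>0,$$

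because $X$ goes below $X_{E_j}$ immediately after $E_j$. So, for small ε, the removed times contribute nothing to the integral defining $H^\circ_t$. With (8), this shows that $H^\circ_t=H^\circ_{A^n_t}(X^n)$ for every $t\in\bigcup_k(E_{k-1},S_k]$.

Now let $t\in G_n$. The function $s\mapsto I^s_t$ is constant on each $[S_j,E_j]\subset[0,t]$. Hence the measure $d_sI^s_t$ is carried by $\bigcup_k(E_{k-1},S_k]$. By (8), its image under $A^n$ is the corresponding measure for $X^n$ at time $A^n_t$. By (4), $\rho_t$ is the value at time $A^n_t$ of the exploration process of $X^n$. This proves the claim.

**Step 2: pathwise convergence.** As $G_n\downarrow G$, we have $A^n_t\downarrow A_t$ for every $t$.

The time $T_x$ lies in no removed interval, because $X>X_{s-}$ on $[s,e_s)$. So $A^n_{T_x}$ is the hitting time of $-x$ by $X^n$. Since $\psi_n\uparrow\psi_*$, (F1) gives

$$\mathbb Ee^{-\lambda A_{T_x}}=e^{-x\psi_*^{-1}(\lambda)}. \tag{9}$$

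Letting $x\to\infty$ shows that $A_\infty=\infty$, so $C$ is finite.

We have $C^n_u\le C_u$. If $t<C_{u-}$, then $A_t<u$, so $A^n_t<u$ and $C^n_u\ge t$ for large $n$. Thus $C^n_u\to C_u$ at every continuity point of $C$. Moreover $C$ is injective, and $(X,\rho)$ has countably many discontinuities. Hence, almost surely,

$$(X^n_u,\rho^n_u)\longrightarrow(\tilde X_u,\tilde\rho_u)\quad\text{for all but countably many }u. \tag{10}$$

**Step 3: the law of the limit.** Let $\tau_1,\dots,\tau_m$ be exponential times with arbitrary rates $\lambda_1,\dots,\lambda_m$, independent of each other and of everything else. Put $t_0=0$ and $t_i=\tau_1+\dots+\tau_i$. By Step 1 and (5),

$$\rho^n_{t_i}=[k_{\xi^n_i}\rho^n_{t_{i-1}},\ \nu^n_i],\qquad X^n_{t_i}=X^n_{t_{i-1}}-\xi^n_i+\langle\nu^n_i,1\rangle. \tag{11}$$

Here all the $\xi^n_i$ and $\nu^n_i$, $1\le i\le m$, are independent, with the laws given by (F2) for $\psi_n$ and $\lambda_i$.

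The map $\ell\mapsto\ell e^{-\lambda\ell}$ is 1-Lipschitz, so

$$\sup_{\lambda\ge0}|\psi_n'(\lambda)-\psi_*'(\lambda)|\le\int_{\{\ell\le1/n\}}(\ell-r)\,\Pi(d\ell,dr)\longrightarrow0.$$

Also $\theta_n=\psi_n^{-1}(\lambda)$ converges to $\psi_*^{-1}(\lambda)$. By convexity, $\psi_n[\theta_n,y]\ge\lambda/\theta_n\ge\lambda/\psi^{-1}(\lambda)$ for all $y\ge0$.

Dominated convergence therefore applies in (6). Convergence of Laplace functionals for all bounded continuous $f\ge0$ implies convergence in law for the weak topology. So $(\xi^n_i,\nu^n_i)$ converges in law to the corresponding pair for $\psi_*$.

For fixed μ and ν, the map $(y,\mu,\nu)\mapsto[k_y\mu,\nu]$ is continuous at $(y,\mu,\nu)$ for all $y>0$ outside a countable set depending only on μ. Indeed, $k_y\mu$ is jointly continuous in $(y,\mu)$. For $y>\langle\mu,1\rangle$ we have $H(k_y\mu)=0$. For $0<y<\langle\mu,1\rangle$, the number $H(k_y\mu)$ is the quantile of μ at level $\langle\mu,1\rangle-y$, and weak convergence implies convergence of quantiles at continuity points of the quantile function.

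In the limit, $\xi_i$ has a density and is independent of the preceding state. By (11), induction on $i$ and the continuous mapping theorem, $(X^n_{t_i},\rho^n_{t_i})_{i\le m}$ converges in law to $(X^*_{t_i},\rho^*_{t_i})_{i\le m}$, where $(X^*,\rho^*)$ is the pair associated with $\psi_*$. By (10) it also converges almost surely to $(\tilde X_{t_i},\tilde\rho_{t_i})_{i\le m}$.

The rates $\lambda_i$ were arbitrary. Uniqueness of Laplace transforms and right-continuity show that $(\tilde X,\tilde\rho)$ has the law of $(X^*,\rho^*)$. In particular $\tilde\rho$ is the exploration process of $\tilde X$.

If $u<A_{T_x}$, then $C_u<T_x$, so $\tilde X_u>-x$. Hence the hitting time of $-x$ by $\tilde X$ is at least $A_{T_x}$. By (9) these two variables have the same law, so they are almost surely equal.

**Step 4: the embedding.** Assume Grey's condition for ψ. It then holds for $\psi_*\ge\psi$ too. Put $\tilde H=H\circ C$.

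Computing the mass of $\tilde\rho_w$ in two ways gives $X_{C_w}-I_{C_w}=\tilde X_w-\inf_{[0,w]}\tilde X$. Hence $I_{C_w}=\inf_{[0,w]}\tilde X$ for all $w$.

For fixed $u$, the stopping time $C_u$ belongs to $G$, since otherwise $A$ would be constant just after $C_u$. So the pruning after $C_u$ is the pruning of the shifted marked process. By the strong Markov property, almost surely for all $w>u$,

$$\inf_{[C_u,C_w]}X=\inf_{[u,w]}\tilde X.$$

By (5), $H_{S+t}=H(k_{-I'_t}\rho_S)+H'_t$. Since $H'$ vanishes when $X'$ is at its infimum, this gives $\min_{[S,S+t]}H=H(k_{-I'_t}\rho_S)$. Apply this to $X$ at time $C_u$ and to $\tilde X$ at time $u$. We obtain

$$\min_{[C_u,C_w]}H=\min_{[u,w]}\tilde H,$$

first for rational $u<w$, and then for all $u<w$ by right-continuity.

Thus $C$ preserves the tree distance $H_s+H_t-2\min_{[s,t]}H$. It also preserves heights, and hence the root. ∎

**(c) implies (a).** We use the classical quantile coupling of Lévy measures, familiar from stochastic comparison of Lévy processes; see for instance [Cr]. For $y>0$ put

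$$q(y)=\sup\{r>0:\bar\pi(r)>y\},\qquad \sup\emptyset=0,$$

and define $q_0$ from $\pi_0$ in the same way.

For $r>0$, we have $q(y)>r$ if and only if $y<\bar\pi(r)$. So the images of Lebesgue measure under $q$ and $q_0$, restricted to $(0,\infty)$, are π and $\pi_0$. By (c), $q_0\le q$. By Fubini's theorem,

$$\int_0^\infty(q-q_0)(y)\,dy=\int_0^\infty(\bar\pi-\bar\pi_0)(r)\,dr<\infty.$$

Let Π be the image of Lebesgue measure on $\{q>0\}$ under $(q,q_0)$, and disintegrate it as $\pi(d\ell)K(\ell,dr)$. Then $\psi_*$ has parameters $(\alpha_0-\alpha_1,\beta,\pi_0)$.

Apply Proposition 6, and then apply (F5) at rate $\alpha_1$ to the resulting forest. If $G'$ is the set of times kept by the second pruning, then $\{t\in G:A_t\in G'\}$ is a mass-preserving pruning from ψ to ψ₀ at every mass. Under Grey's condition each of the two steps yields a closed rooted subtree. Theorem 1 is proved. ∎

## 5. A simultaneous coupling of all compact Lévy trees

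We iterate Williams' decomposition, using random input that does not depend on ψ. Building real trees by recursively gluing spines is standard; see for instance [BCR]. What matters here is the parametrisation (12).

### 5.1 Construction

Let $\mathcal W$ be the set of finite words whose letters are pairs $(i,k)$ of positive integers. For each $u\in\mathcal W$, take an independent Poisson measure on $(0,\infty)^2$ with Lebesgue intensity, and enumerate its atoms as $(s_{u,i},y_{u,i})$, $i\ge1$. Mark each atom with independent uniform variables $U_{u,i,k}\in(0,1)$, $k\ge2$.

Take a half-line $L_u$ for each $u$. For all $i$ and $k$, glue the origin of $L_{u(i,k)}$ to the point $s_{u,i}$ of $L_u$. Let $\mathbb U$ be the completion of the resulting real tree, rooted at the origin of $L_\varnothing$.

Given ψ and $h$, define lengths $h_u\ge0$ recursively, starting from $h_\varnothing=h$. Suppose $h_u$ is known, and write $(s,y,(U_k))$ for the $i$-th marked atom of $u$. If $s\ge h_u$, put $h_{u(i,k)}=0$ for all $k$. Otherwise define $w_0,w_1,\ldots\in(0,\infty]$ by

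$$\begin{aligned}
w_0&=v(h_u-s),\\
\psi'(w_1)&=\psi'(w_0)+y,\\
w_k&=\inf\{w\ge w_{k-1}:|\psi^{(k)}(w)|\le U_k\,|\psi^{(k)}(w_{k-1})|\},\qquad k\ge2.
\end{aligned} \tag{12}$$

Here $\inf\emptyset=\infty$, and $w_k=\infty$ if $w_{k-1}=\infty$. The number $w_1$ is well defined because $\psi'$ increases strictly and continuously to infinity.

Put $h_{u(i,k)}=v^{-1}(w_k)$ for $k\ge1$, with $v^{-1}(\infty)=0$. Let $\mathcal T^\psi(h)$ be the closure in $\mathbb U$ of the union of the segments $[0,h_u]\subset L_u$ with $h_u>0$.

**Lemma 7.** *The tree $\mathcal T^\psi(h)$ has law $Q^\psi_h$.*

*Proof.* Call $v(\Gamma)$ the *label* of a tree. Under $N^\psi$ the label is distributed as Lebesgue measure on $(0,\infty)$, and a tree with label $w$ has law $Q^\psi_{v^{-1}(w)}$. So under $P^\psi_\ell$ the labels of the component trees form a Poisson process of rate $\ell$. Given the labels, the trees are independent.

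Fix $s$ in (7), and put $w_0=v(h-s)$. The condition $\Gamma(F)<h-s$ says that all labels exceed $w_0$. List the labels in increasing order as $W_1,W_2,\dots$. For the term $2\beta N^\psi$, put $W_k=\infty$ for $k\ge2$.

Let $k\ge2$ and $w_0<w_1<\dots<w_{k-1}\le w<\infty$. Under (7), the event

$$\{W_1\in dw_1,\ \dots,\ W_{k-1}\in dw_{k-1},\ W_k>w\}$$

has intensity, per unit of $s$,

$$\Big(2\beta\mathbf 1_{\{k=2\}}+\int\ell^ke^{-\ell w}\pi(d\ell)\Big)dw_1\cdots dw_{k-1}=|\psi^{(k)}(w)|\,dw_1\cdots dw_{k-1}.$$

Taking $k=2$ and $w=w_1$ shows that $W_1$ has intensity $\psi''(w_1)\,dw_1$ on $(w_0,\infty)$. Given the first $k-1$ labels, the probability that $W_k>w$ is $|\psi^{(k)}(w)|/|\psi^{(k)}(w_{k-1})|$. This is exactly the distribution generated by (12).

Hence a tree of law $Q_h^\psi$ consists of its spine and a family of subtrees whose positions and heights are distributed as the first generation of our construction. Given these, the subtrees are independent, and a subtree of height $h'$ has law $Q^\psi_{h'}$.

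Decompose each subtree along its own spine, which is the path to its unique highest point, and repeat. Up to relabelling, the whole family of spine lengths and attachment points has the same law as in our construction.

It remains to check that these spines are dense in a tree of law $Q_h^\psi$. Suppose a point is at distance $\delta>0$ from their union. For each $n$ it lies in a subtree of generation $n$, whose height is then at least δ. The tips of the spines of these subtrees are at mutual distances at least δ, which contradicts compactness.

So the tree is the completion of the union of its spines, and the lemma follows. ∎

### 5.2 Proof of Theorem 3

Put $f=v_0^{-1}\circ\chi\circ v$. Since χ is unbounded, $f(0+)=0$. By (2) and (H1),

$$0\le f'=\frac{\chi'\psi}{\psi_0\circ\chi}\circ v\le1.$$

So, with $f(0)=0$, the function $f$ is nondecreasing and 1-Lipschitz, and $f(h)\le h$.

Let $(h_u)$ and $(h_u^0)$ be the lengths defining $\mathcal T^\psi(h)$ and $\mathcal T^{\psi_0}(h_0)$. We show by induction on the length of $u$ that

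$$h^0_u\le f(h_u). \tag{13}$$

This gives $h_u^0\le h_u$ for all $u$, and hence the inclusion. For $u=\varnothing$, (13) is the hypothesis $v_0(h_0)\ge\chi(v(h))$.

Assume (13) for $u$, and consider a marked atom $(s,y,(U_k))$ of $u$. We may assume that $s<h^0_u$, so that also $s<h_u$. Let $(w_k)$ and $(w^0_k)$ be the two sequences (12). With $\chi(\infty)=\infty$, the inequality (13) for the children at this atom reads

$$w^0_k\ge\chi(w_k). \tag{14}$$

We prove (14) for all $k\ge0$ by induction.

*Case $k=0$.* We have $h^0_u-s\le f(h_u)-s\le f(h_u-s)$. Applying the decreasing function $v_0$ gives (14).

*Case $k=1$.* By the previous case and (H2),

$$\psi_0'(w_1^0)=\psi_0'(w^0_0)+y\ \ge\ \psi_0'(\chi(w_0))+\psi'(w_1)-\psi'(w_0)\ \ge\ \psi_0'(\chi(w_1)).$$

As $\psi_0'$ is strictly increasing, (14) follows.

*Case $k\ge2$.* We may assume that $w^0_k<\infty$. Then $\pi_0\ne0$, since otherwise $\psi_0''$ is constant and $w_2^0=\infty$.

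By induction $w^0_k\ge w^0_{k-1}\ge\chi(w_{k-1})$. So $z=\chi^{-1}(w^0_k)$ exists, and $z\ge w_{k-1}$. Since $|\psi_0^{(k)}|$ is nonincreasing,

$$|\psi_0^{(k)}(\chi(z))|\le U_k|\psi_0^{(k)}(w^0_{k-1})|\le U_k|\psi_0^{(k)}(\chi(w_{k-1}))|.$$

By (H3), it follows that $|\psi^{(k)}(z)|\le U_k|\psi^{(k)}(w_{k-1})|$. Hence $w_k\le z$, which is (14).

This proves the inclusion. The argument is deterministic given the marked atoms, so all the inclusions hold simultaneously.

Finally, suppose that $\chi(\lambda)\le\lambda$ for all λ. Let $(z_j)$ be a Poisson process of rate $x$ on $(0,\infty)$. In independent copies $\mathbb U_j$ of $\mathbb U$ we have

$$\mathcal T_j^{\psi_0}(v_0^{-1}(z_j))\subset\mathcal T_j^\psi(v^{-1}(z_j)),$$

because $z_j\ge\chi(z_j)$. These two families are Poisson with intensities $xN^{\psi_0}$ and $xN^\psi$. Gluing at the roots gives $\psi_0\preceq\psi$. ∎

### 5.3 Proof of Corollary 4

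**Part 1.** Take $\psi_0(\lambda)=\lambda^2$, so that $v_0(h)=1/h$, and take $\chi=\psi'/2$. Conditions (H2) and (H3) are immediate. Since $\psi''$ is nonincreasing,

$$\psi'(\lambda)^2\ge2\int_0^\lambda\psi'\psi''\ge2\psi''(\lambda)\psi(\lambda),$$

which is (H1). Apply Theorem 3 with $h_0=2/\psi'(v(h))$.

**Part 2.** Multiplying a stable mechanism by a constant multiplies $N^\psi$, as a measure on metric trees, by a constant. So it does not change $Q_h^\psi$, and we may use

$$\psi_\gamma(\lambda)=\frac{\lambda^\gamma}{\gamma-1},\qquad v_\gamma(h)=h^{-1/(\gamma-1)}.$$

Let $1<\gamma\le\gamma_0\le2$, $\psi=\psi_\gamma$ and $\psi_0=\psi_{\gamma_0}$. Put $p=(\gamma-1)/(\gamma_0-1)\le1$ and $\chi(\lambda)=\lambda^p$. Then $\chi\circ v_\gamma=v_{\gamma_0}$, and (H1) is an equality. Next,

$$\psi'(\lambda)-\psi_0'(\chi(\lambda))=\Big(\frac\gamma{\gamma-1}-\frac{\gamma_0}{\gamma_0-1}\Big)\lambda^{\gamma-1}$$

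is nondecreasing, which is (H2). If $\gamma_0<2$, the ratio in (H3) is a positive constant times

$$\lambda^{\gamma-k-p(\gamma_0-k)}=\lambda^{-(k-1)(1-p)},$$

which is nonincreasing. If $\gamma_0=2$, then $\pi_0=0$.

Theorem 3 gives $\mathcal T^{\psi_{\gamma_0}}(h_0)\subset\mathcal T^{\psi_\gamma}(h)$ whenever $h_0\le h$. ∎

## 6. Proof of Theorem 2

Suppose first that $\psi_0\preceq\psi$. Geodesics of a subtree are geodesics of the ambient tree. So distinct components of the small forest above level $t$ lie in distinct components of the large forest above level $t$. In the notation of (F3),

$$n_0(t,\varepsilon)\le n(t,\varepsilon). \tag{15}$$

Taking expectations at $t=0$ gives

$$v_0\le v. \tag{16}$$

**Part 1.** We have $\psi(\lambda)/\lambda^2\to\beta$ as $\lambda\to\infty$. So (2) gives $hv(h)\to1/\beta\in(0,\infty]$ as $h\downarrow0$. By (16), $\beta_0\ge\beta$.

**Part 2.** The same asymptotics show that $\beta_0=\beta>0$ implies $v_0(h)/v(h)\to1$ as $h\downarrow0$. If (b) holds, then $\psi_0\preceq\psi$ by Theorem 1.

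Conversely, assume $\psi_0\preceq\psi$. By (16) and the hypothesis, there are $\varepsilon_j\downarrow0$ with $v_0(\varepsilon_j)/v(\varepsilon_j)\to1$. By (F3), for each $t>0$,

$$\frac{n(t,\varepsilon_j)}{v(\varepsilon_j)}\to Z_t\qquad\text{and}\qquad\frac{n_0(t,\varepsilon_j)}{v(\varepsilon_j)}\to Z^0_t\qquad\text{in law.}$$

By (15), $Z^0_t$ is stochastically smaller than $Z_t$. Lemma 5 gives (b).

**Part 3.** Let $\psi_0(\lambda)=a\lambda+b\lambda^2$, and define

$$\chi(\lambda)=\int_0^\lambda\min\Big(1,\frac{\psi''(z)}{2b}\Big)dz.$$

Then $\chi(\lambda)\le\lambda$, and $\chi'$ is continuous, positive and nonincreasing. The function χ is unbounded, because $\psi''$ is nonincreasing and $\psi'(\infty)=\infty$. Condition (H2) holds because $\psi''-2b\chi'\ge0$, and (H3) holds because $\pi_0=0$.

For (H1), we first show that $\psi_0'\circ\chi\ge\psi'$. Let $\lambda_1=\sup\{\lambda>0:\psi''(\lambda)>2b\}\in[0,\infty]$, with $\sup\emptyset=0$. For $\lambda\le\lambda_1$ we have $\chi(\lambda)=\lambda$, and the inequality is the hypothesis. For $\lambda>\lambda_1$ the function $\psi_0'\circ\chi-\psi'$ has derivative $2b\chi'-\psi''=0$, so the inequality persists.

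Since $\chi'$ is nonincreasing, it follows that

$$\psi_0(\chi(\lambda))=\int_0^\lambda\psi_0'(\chi(z))\chi'(z)\,dz\ \ge\ \chi'(\lambda)\int_0^\lambda\psi'(z)\,dz=\chi'(\lambda)\psi(\lambda).$$

This is (H1), and Theorem 3 gives $\psi_0\preceq\psi$.

**Part 4.** We have

$$\psi'(\lambda)=\alpha+2\beta\lambda+\int\ell(1-e^{-\lambda\ell})\,\pi(d\ell),$$

and the integral is $o(\lambda)$ as $\lambda\to\infty$. So $a=\sup_{\lambda\ge0}(\psi'(\lambda)-2b\lambda)$ is finite if $b>\beta$. It is also finite if $b=\beta$ and $\int\ell\,\pi(d\ell)<\infty$. In both cases part 3 applies.

Conversely, suppose $a\lambda+b\lambda^2\preceq\psi$. Part 1 gives $b\ge\beta$. If $b=\beta$, then part 2 and condition (c) with $\pi_0=0$ give

$$\int\ell\,\pi(d\ell)=\int_0^\infty\bar\pi(r)\,dr\le a-\alpha<\infty.$$

**Part 5.** Let $b_*=\lim_{\lambda\downarrow0}\psi(\lambda)/\lambda^2\in(0,\infty]$. This limit is infinite if $\alpha>0$, and equals $\beta+\frac12\int\ell^2\pi(d\ell)$ if $\alpha=0$. We must show that $b\lambda^2\preceq\psi$ if and only if $b_*\le b$.

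If $b_*\le b$, then $\alpha=0$ and $\psi'(\lambda)\le\psi''(0+)\lambda\le2b\lambda$. So part 3 applies with $a=0$.

Conversely, suppose $b\lambda^2\preceq\psi$. Then (16) reads $v(h)\ge1/(bh)$. By (2),

$$\lambda\int_\lambda^\infty\frac{dz}{\psi(z)}\ge\frac1b\qquad\text{for all }\lambda>0.$$

By l'Hôpital's rule, the left side tends to $1/b_*$ as $\lambda\downarrow0$. Hence $b_*\le b$. ∎
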